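# Subnormalisers meeting every conjugacy class: the prime 2 and non-nilpotent subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a subgroup of a finite group $G$, and suppose that every conjugacy class of $G$ contains an element $g$ with $A$ subnormal in $\langle A,g\rangle$. Fumagalli and Malle proved that $A\le O_p(G)$ if $A$ is a $p$-group with $p$ odd. We prove a sharp analogue for $p=2$ and an analogue for quasisimple $A$, and deduce a theorem for arbitrary $A$. In particular, a soluble $A$ lies in the soluble radical of $G$. We also determine the sets of primes $\pi$ for which a $\pi$-group $A$ must lie in $O_\pi(G)$, and the isomorphism types for which $A$ must be subnormal.

## 1. Introduction

All groups are finite. An element $g$ *subnormalises* $A$ if $A$ is subnormal in $\langle A,g\rangle$. We study the following condition on a subgroup $A\le G$:

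$$\text{every conjugacy class of $G$ contains an element that subnormalises $A$.}\tag{$*$}$$

### Known results

Wielandt proved that $A$ is subnormal if every element of $G$ subnormalises it. To our knowledge, the best result under the weaker hypothesis $(*)$ is the following.

**Theorem FM** (Fumagalli–Malle [FM, Theorem A]). *If $p$ is odd and a $p$-subgroup $A$ satisfies $(*)$, then $A\le O_p(G)$. Hence a nilpotent subgroup of odd order satisfying $(*)$ is subnormal.*

They show that this fails for $p=2$ in $3^2{:}SD_{16}$, and they give no substitute for 2-groups or for perfect groups.

The case $p=2$ leads to elements of an irreducible linear group $H$ that fix a vector in every orbit. If such an element lies in the Fitting subgroup $F(H)$, its square is trivial, by Isaacs, Navarro and Wolf [INW, Theorem 4.2]. Wolf [W] classified the soluble primitive examples, and the exceptional primes below already occur in his list. These results are used in the recent work on non-vanishing elements [R, YZ]. In our setting the element is not known to lie in $F(H)$, and proving that it does is a main step.

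### New results

Put
$$\mathcal E=\{5\}\cup\{\text{Mersenne primes}\}=\{3,5,7,31,127,\dots\}.$$

**Theorem 1.** *Let $A$ be a 2-subgroup of $G$ satisfying $(*)$, and let $N=\langle A^G\rangle$. Then $\Phi(A)\le O_2(G)$, and $N/O_2(N)$ is an extension of a nilpotent $\mathcal E$-group by a 2-group. In particular, $N$ is soluble of Fitting height at most 3.*

**Theorem 2.** *Let $A$ be a quasisimple subgroup of $G$ satisfying $(*)$. Then $A$ lies in the layer $E(G)$, and its projection to each simple factor of $E(G)/Z(E(G))$ is trivial or surjective.*

Together with Theorem FM, these give a result with no hypothesis on $A$.

**Theorem 3.** *Let $A$ be any subgroup of $G$ satisfying $(*)$, and let $N=\langle A^G\rangle$.*

1. *$x^2\in F^*(G)$ for all $x\in F^*(A)$.*
2. *Every non-abelian composition factor of $N$ is a composition factor of $A$. In particular, if $A$ is soluble then so is $N$.*
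3. *If a prime $r$ divides $|N|$ but not $|A|$, then $r\in\mathcal E$ and $A$ has a composition factor of order 2.*

The last theorem shows that these conclusions are sharp.

**Theorem 4.**

1. *For each $r\in\mathcal E$, some group has a subgroup of order 2 satisfying $(*)$ whose normal closure has Fitting height 3 and order divisible by $r$.*
2. *Let $\pi$ be a set of primes. The statement "every $\pi$-subgroup satisfying $(*)$ lies in $O_\pi(G)$" holds for all $G$ if and only if $2\notin\pi$ or $\mathcal E\subseteq\pi$.*
3. *A group $X$ is isomorphic to a non-subnormal subgroup satisfying $(*)$ in some group $G$ if and only if $X$ is non-nilpotent or has even order. If $X$ is non-nilpotent of odd order, then $G$ can be chosen of odd order.*

The proofs use the classification of finite simple groups.

## 2. Preliminaries

Condition $(*)$ says that each $g\in G$ subnormalises some conjugate of $A$. It passes to subnormal subgroups of $A$ and to quotients of $G$.

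A subnormal 2-subgroup of a group $J$ lies in $O_2(J)$. A component of $J$ lies in or centralises each normal subgroup of $J$, and distinct components commute.

We use P. Hall's theorem [A, (23.9)]. If every characteristic abelian subgroup of an $r$-group is cyclic, then the group is a central product $E\circ D$, where:

- $E$ is trivial or extraspecial, and has exponent dividing $r$ if $r$ is odd;
- $D$ is cyclic, or $r=2$ and $D$ is dihedral, semidihedral or quaternion of order at least 16.

The next device also appears in [FM] and [R].

**Lemma 2.1.** *Let $G$ act on a group $M=M_1\times\dots\times M_n$, permuting the factors transitively. Let $G_1$ be the stabiliser of $M_1$, and let $A\le G_1$.*

(a) *If $A$ fixes a point in every $G$-orbit on $M$, then it fixes a point in every $G_1$-orbit on $M_1$.*

(b) *Suppose that $M\trianglelefteq G$, that $M_1$ is non-abelian simple, and that $A$ satisfies $(*)$. Put $L=G_1/C_G(M_1)$. Then every element of $M_1$ subnormalises an $L$-conjugate of the image of $A$ in $L$.*

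*Proof.* Choose $x_i$ with $M_1^{x_i}=M_i$. Given $s\in M_1$, put $m=\prod_i s^{x_i}$. The first coordinate of every $G$-conjugate of $m$ is $G_1$-conjugate to $s$. Apply the hypothesis to $m$ and project. ∎

Part (a) applies to imprimitive modules. It also applies to the power set of a set with a block system, viewed as a group under symmetric difference.

## 3. Simple groups

**Proposition 3.1.** *Let $S$ be a non-abelian simple group and let $S\le L\le\operatorname{Aut}(S)$.*

(a) *Some element $g\in S$ of odd order normalises no non-trivial 2-subgroup of $S$.*

(b) *Let $t\in L$ be an involution. If $S=P\Omega_8^+(q)$, assume that the image of $t$ in the group $S_3$ of diagram symmetries is centralised by the image of $L$. Then some $g\in S$ of odd order subnormalises no $L$-conjugate of $\langle t\rangle$.*

(c) *If $B\le S$ is quasisimple and every element of $S$ subnormalises an $\operatorname{Aut}(S)$-conjugate of $B$, then $B=S$.*

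Our use of tori and Zsigmondy primes follows the approach of [FM] for odd primes.

### Data

We regard $A_5$, $A_6$, $L_2(7)$, $PSp_4(3)$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(4)$, $L_2(9)$, $L_3(2)$, $U_4(2)$, $U_3(3)$, $L_2(8)$ respectively. We count the Tits group as sporadic.

For groups of Lie type over $\mathbb F_q$ we use the standard order formulae and descriptions of maximal tori [MT, §§24–25]. Write $\ell_e$ for a prime modulo which $q$ has order $e$. Define $h$ as follows.

| type | $h$ | type | $h$ |
|---|---|---|---|
| $L_n$ | $n$ | $G_2,\ {}^2G_2$ | 6 |
| $U_n$, $n$ odd | $2n$ | $E_6$ | 9 |
| $U_n$, $n$ even; $D_n$ | $2n-2$ | ${}^3D_4,\ F_4,\ {}^2F_4$ | 12 |
| $B_n,\ C_n,\ {}^2D_n$ | $2n$ | ${}^2E_6,\ E_7$ | 18 |
| ${}^2B_2$ | 4 | $E_8$ | 20 |

By Zsigmondy's theorem $\ell_h$ exists, except for $L_2(q)$ with $q$ a Mersenne prime and for
$$L_6(2),\quad U_4(2),\quad Sp_6(2),\quad \Omega_8^+(2).\tag{1}$$
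The prime $\ell=\ell_h$ divides the order of no proper parabolic subgroup. Elements of order $\ell$ are regular semisimple with a maximal torus as centraliser, and

$$\text{the Sylow $\ell$-subgroups of $S$ are cyclic, and elements of order $\ell$ have abelian centralisers in $S$.}\tag{2}$$

For the excluded groups $L_2(q)$, (2) holds with an odd prime $\ell\mid q-1$. For the groups in (1) it holds with $\ell=31,5,7,7$ respectively.

Each sporadic group has a self-centralising subgroup of the prime order $\ell$ listed below [At], so (2) holds for these groups too.

| $\ell$ | groups | $\ell$ | groups |
|---|---|---|---|
| 7 | $J_2$ | 29 | $Ru,\ Fi_{24}',\ J_4$ |
| 11 | Mathieu groups, $J_1,\ HS,\ McL$ | 31 | $O'N$ |
| 13 | $Suz,\ Fi_{22},\ {}^2F_4(2)'$ | 37 | $Ly$ |
| 17 | $He$ | 47 | $\mathbb B$ |
| 19 | $J_3,\ HN,\ Th$ | 59 | $\mathbb M$ |
| 23 | $Co_1,\ Co_2,\ Co_3,\ Fi_{23}$ | | |

For $A_n$ with $n\ge7$, some element of odd order normalises no non-trivial 2-subgroup of $S_n$ [FM, Proposition 2.6]. This gives (a) and (b) for these groups.

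### Proof of (a)

If $g$ normalises a non-trivial 2-subgroup, let $E$ be a minimal one. Then $E$ is an irreducible $\mathbb F_2\langle g\rangle$-module. So it suffices to find an element of odd prime order $\ell$ such that

$$\text{its centraliser has odd order, and the order of 2 modulo $\ell$ exceeds the 2-rank of $S$.}\tag{3}$$

**Sporadic groups.** Except for $J_2$, $Co_1$ and $Fi_{23}$, the listed prime satisfies (3). The 2-ranks are in [GLS, Table 5.6.1] and, for $\mathbb B$, in [La]. For $\mathbb M$ and the Tits group the group order already suffices.

In $J_2$, the maximal subgroups of order divisible by 7 are $U_3(3)$ and $PGL_2(7)$. Both have 2-rank 2, so an element of order 7 works.

In $Co_1$ and $Fi_{23}$, take $g$ of order 35. Both groups have 2-rank 11, and 2 has order 12 modulo 35. So $E$ centralises $g^7$ or $g^5$. These centralisers are $5\times J_2$ and $7\times A_7$ in $Co_1$, and $5\times S_7$ and $7\times S_5$ in $Fi_{23}$. Elements of order 7 in $J_2$ or $S_7$, and of order 5 in $A_7$ or $S_5$, normalise no non-trivial 2-subgroup there. So $g$ works.

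**Characteristic 2.** By the Borel–Tits theorem, an element lying in no proper parabolic subgroup works. Take one of order $\ell_h$, or of order 9 for the groups in (1).

**Exceptional groups, $q$ odd.** By [CS], the 2-rank is at most 3 for $G_2$ and ${}^2G_2$, at most 5 for $F_4$ and ${}^3D_4$, at most 6 for $E_6$ and ${}^2E_6$, at most 8 for $E_7$, and at most 9 for $E_8$. The primes modulo which 2 has order at most 9 are $3,7,5,31,127,17,73$, with orders $2,3,4,5,7,8,9$.

Since $\ell_h\equiv1\pmod h$ and the corresponding torus has odd order, $\ell_h$ satisfies (3) for ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ and $E_8$.

In each remaining case there are two distinct primes whose elements have centralisers of odd order:

- for $G_2$, the primes $\ell_3$ and $\ell_6$;
- for ${}^2G_2$, prime divisors of $q+\sqrt{3q}+1$ and of $q-\sqrt{3q}+1$;
- for $E_7$, the primes $\ell_{14},\ell_{18}$ if $q\equiv1\pmod4$, and $\ell_7,\ell_9$ if $q\equiv3\pmod4$. The centraliser orders are $(q^7\pm1)/2$ and $(q\pm1)(q^6\mp q^3+1)/2$.

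Among these primes, only 7 can fail (3) in the first two cases, and only 127 in the third. So one of the two primes works.

**$L_2(q)$, $q\ge9$ odd.** Take $g$ of odd order $(q\pm1)/2\ge5$. It would act faithfully on $E$, but $|E|\le4$.

**Other classical groups, $q$ odd.** Let $d$ be the dimension of the natural module. We choose $g$ of odd order and a power $y$ of $g$ of prime order $\ell$ such that

$$|C_S(y)|\text{ is odd},\qquad |g|>d+1,\qquad \ell\ge\begin{cases}d-1&\text{if $S$ is orthogonal }(d\ge7),\\ d+1&\text{otherwise.}\end{cases}\tag{4}$$

The group $L_n^\epsilon(q)$ has cyclic tori $T_{n-1}$ and $T_n$ of orders
$$\frac{q^{n-1}-\epsilon^{n-1}}{(n,q-\epsilon)}\qquad\text{and}\qquad\frac{q^n-\epsilon^n}{(q-\epsilon)(n,q-\epsilon)}.$$
Comparing 2-parts shows that at least one of these is odd. Put $j=n-1$ if $|T_{n-1}|$ is odd, which forces $n$ to be even, and put $j=n$ otherwise. Let $g$ generate $T_j$, and let $\ell$ be a prime modulo which $\epsilon q$ has order $j$. Then $C_S(y)=T_j$. If $j$ is odd, then $\ell\ge2j+1>n+1$. If $j=n$ is even, then $\ell\ge n+1$ and $(n,q)\ne(4,3)$, so $|g|\ge(q^n-1)/(q+1)^2>n+1$.

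Now let $S$ be symplectic or orthogonal of rank $n$. Put $j=n-1$ if $S=P\Omega_{2n}^\epsilon(q)$ with $q^n\equiv\epsilon\pmod4$, and $j=n$ otherwise. Choose $\delta=\pm1$ with $q^j\equiv-\delta\pmod4$. Let $g$ have order $(q^j-\delta)/2$, in the cyclic torus of order $q^j-\delta$ on a non-degenerate $2j$-space. Take $\ell=\ell_{2j}$ if $\delta=-1$. If $\delta=1$, then $j$ is odd and we take $\ell=\ell_j$. Then $\ell\ge2j+1$. Also $|C_S(y)|$ equals $|g|$ if $j=n$, and $|g|(q-\epsilon\delta)/2$ if $j=n-1$. Both numbers are odd. Since $S\ne PSp_4(3)$, (4) holds.

Let $\hat E$ be the preimage of $E$ in $GL_d(\overline{\mathbb F}_q)$. By (4), $y$ does not centralise $E$. Commutation in $\hat E$ gives a $g$-invariant alternating form on $E$, which is zero or non-degenerate.

Suppose the form is zero. Then $y$ has an orbit of length $\ell$ on the weight spaces of $\hat E$. So $\ell\le d$, and $S$ is orthogonal. The orbit consists of $\ell\ge d-1$ lines, which $g$ permutes cyclically. Hence $g^\ell$ has an eigenspace of codimension at most 1. For a semisimple orthogonal transformation of odd order this forces $g^\ell=1$, contrary to (4).

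Suppose the form is non-degenerate, with $|E|=4^a$. Then $2^a$ divides $d$. Also $\ell$ divides $|Sp_{2a}(2)|$, so $\ell\le2^a+1$. By (4), $d=2^a$. So $\hat E$ is irreducible and $E$ is self-centralising in $PGL_d(\overline{\mathbb F}_q)$. Thus $\langle g\rangle$ is an irreducible cyclic subgroup of $Sp_{2a}(2)$, and $|g|$ divides $2^a+1=d+1$. This contradicts (4). ∎

### Proof of (b)

Suppose that $g\in S$ has odd order and subnormalises $\langle t'\rangle$, where $t'\in t^L$. Then $D=\langle t'^{\langle g\rangle}\rangle$ is a 2-subgroup of $S\langle t'\rangle$. If $t\in S$, we are done by (a). If $t\notin S$, then $D=[D,g]C_D(g)$ shows that $g$ commutes with an element of $t'S$. So it suffices to find $g$ of odd order that commutes with no element of any such coset.

For sporadic $S$, the Atlas shows that no outer automorphism centralises an element of order $\ell$. Here $\ell$ is as listed, except that we take $\ell=5$ for $J_2$ and $\ell=7$ for $McL$.

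Let $S$ be of Lie type. Write $I=\mathbf G^F$ for its group of inner-diagonal automorphisms, with $\mathbf G$ adjoint. If $t\in I\setminus S$, then $q$ is odd. A regular unipotent element works, because its centraliser in $\mathbf G$ is unipotent.

Let $t\notin I$. By the structure of $\operatorname{Aut}(S)/I$ [GLS, Theorem 2.5.12] and our hypothesis, $t^L\subseteq tI$. We find $g$ commuting with no element of $tI$. There are three cases.

*Field and graph-field cosets.* Here $tI$ contains the restriction of a Steinberg map $F_0$ with $F_0^2=F$. By the Lang–Steinberg theorem, the centraliser in $S$ of any element of $tI$ embeds in $\mathbf G^{F_0}$. So we need an odd prime dividing $|S|$ but not $|\mathbf G^{F_0}|$.

If $\mathbf G^{F_0}$ has type ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$, take $3$, $\ell_3$ or $\ell_8$ respectively. Otherwise $q=q_0^2$. Let $c$ be the largest even degree of the Weyl group, or $c=12$ for ${}^3D_4$. Take a prime modulo which $q_0$ has order $2c$.

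*Graph cosets of $L_n^\epsilon(q)$ and $E_6^\epsilon(q)$.* Each element of $tI$ sends every semisimple element to a $\mathbf G$-conjugate of its inverse. Let $j$ be the odd member of $\{n-1,n\}$, or $j=9$ for $E_6^\epsilon$. Take $g$ of prime order $\ell$, where $\epsilon q$ has order $j$ modulo $\ell$. This is possible except in $U_4(2)$, which we treat here as $PSp_4(3)$.

Then $C_{\mathbf G}(g)$ is a maximal torus $\mathbf T$, and $|N_I(\mathbf T):\mathbf T^F|=j$ is odd. So $g$ is not conjugate to $g^{-1}$ in $I$. As $\mathbf T$ is connected, they are not conjugate in $\mathbf G$ either.

*Graph cosets of $P\Omega^\epsilon_{2n}(q)$.* After applying triality if necessary, $tI$ is induced by elements outside the identity component of $O_{2n}(\overline{\mathbb F}_q)$. Take $g\ne1$ of odd order in the cyclic torus of order $q^n-\epsilon$. It has no eigenvalue $\pm1$. So its centraliser in $O_{2n}(\overline{\mathbb F}_q)$ is a product of general linear groups, and is connected. Since $|g|$ is odd, an isometry that centralises $g$ modulo scalars centralises $g$. So $g$ works. ∎

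### Proof of (c)

It suffices to show that no two $\operatorname{Aut}(S)$-conjugates of $B$ commute. For then an element that subnormalises a conjugate of $B$ normalises it, so the $\operatorname{Aut}(S)$-conjugates of $N_S(B)$ cover $S$. By Saxl's theorem [Sa, Proposition 2], no proper subgroup of $S$ has this covering property. Hence $B=S$.

Suppose first that (2) holds and that two conjugates of $B$ commute. Since Sylow $\ell$-subgroups are cyclic, $\ell$ does not divide $|B/Z(B)|$, and so it does not divide $|B|$. Let $y$ of order $\ell$ subnormalise $B$.

If $B^y\ne B$, then the elements $bb^y\cdots b^{y^{\ell-1}}$ with $b\in B$ form a non-abelian subgroup of $C_S(y)$. If $B^y=B$, then $y$ induces the identity or a field automorphism on $B/Z(B)$, by coprimeness and the classification. Its fixed subgroup there is non-abelian and is covered by $C_B(y)$. Both cases contradict (2).

Now let $S=A_n$ with $n\ge7$. If $B$ is subnormal in $J$, then the length of each $B$-orbit divides the length of the $J$-orbit containing it. Let $b\ge5$ be the length of a non-trivial $B$-orbit.

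If $n$ is even, an element of cycle type $(2,n-2)$ shows that $b$ divides $n-2$ or $n$. Let $g$ be an $(n-1)$-cycle that subnormalises $B$. Since $b\nmid n-1$, the group $\langle B,g\rangle$ is transitive, and hence 2-transitive.

If $n$ is odd, an $n$-cycle shows that $b\mid n$. Let $g$ be an $(n-2)$-cycle that subnormalises $B$. Since $b$ divides neither $n-2$ nor $n-1$, the group $\langle B,g\rangle$ is transitive. It is 2-transitive, since otherwise the two fixed points of $g$ would form a block.

In both cases $B$ is a component of a 2-transitive group. By Burnside's theorem it is the socle, and is transitive but not regular. Its centraliser is semiregular, so has order at most $n<|B|$, and contains no conjugate of $B$. ∎

## 4. Tame pairs and permutation groups

The following definition is the inductive form of Theorem 1.

Let $N$ be generated by a conjugation-invariant set $\mathcal T$ of 2-elements. Call $(N,\mathcal T)$ **tame** if $N$ is soluble, $t^2\in O_2(N)$ for all $t\in\mathcal T$, and every non-central chief factor $U$ of $N$ of odd order satisfies:

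- **(T1)** $N/C_N(U)$ is a 2-group and $U$ is an $\mathcal E$-group;
- **(T2)** no element of $\mathcal T$ acts on $U$ as $-1$;
- **(T3)** every element of $U$ is fixed by some element of $\mathcal T\setminus C_N(U)$.

Tameness passes to quotients.

**Lemma 4.1.** *Let $(N,\mathcal T)$ be tame.*

(a) *Every cyclic chief factor of $N$ is central.*

(b) *If an odd prime $r$ divides $|N|$, then $r\in\mathcal E$ and $N$ has a non-cyclic chief factor of $r$-power order.*

(c) *Every Sylow subgroup of odd order of $N/O_2(N)$ is normal.*

(d) *Suppose that $r$ is odd and $Q\ne1$ is a normal Sylow $r$-subgroup of $N$ whose characteristic abelian subgroups are cyclic. Then $R=\Omega_1(Q)$ is extraspecial of exponent $r$ and order at least $r^5$. Moreover $N$ centralises $Z(R)$ and induces a non-trivial 2-group on $R/Z(R)$.*

*Proof.* (a) Each $t\in\mathcal T$ acts as $\pm1$ on a cyclic chief factor of odd order. Now use (T2).

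(b) If all $r$-chief factors were central, $N$ would have a normal $r$-complement. This is impossible, as $N$ is generated by 2-elements. Now use (a) and (T1).

(c) By (T1), $O^2(N)$ centralises all chief factors of odd order. So it has a normal $r$-complement for each odd $r$, and is nilpotent modulo its normal Sylow 2-subgroup.

(d) By (b) and Hall's theorem, $Q=R\circ D$ with $R$ extraspecial of exponent $r$ and $D$ cyclic. By (a), $N$ centralises $Z(R)$. By (b), it acts non-trivially on $R/Z(R)$. The group $O^2(N)$ induces an $r$-group there by (T1), while $Q$ acts trivially. So $N$ induces a 2-group. If $|R|=r^3$, each $t\in\mathcal T$ induces an element of square 1 in $SL_2(r)$, which is $\pm1$. By (T2) the action would then be trivial. ∎

Let $N=E(N)$ be generated by a conjugation-invariant set $\mathcal B$ of subgroups. Call $(N,\mathcal B)$ **diagonal** if every member of $\mathcal B$ projects trivially or surjectively to each simple factor of $N/Z(N)$. This property also passes to quotients.

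**Lemma 4.2.** *Let $H\le\operatorname{Sym}(\Omega)$ be transitive. Let $(N,\mathcal B)$ be a tame or diagonal pair, where $N\le H$ and $\mathcal B$ is $H$-invariant. Suppose that each member of $\mathcal B$ stabilises a set in every $H$-orbit on the power set of $\Omega$. Then $N=1$.*

*Proof.* We use induction on $|\Omega|$. If $H$ has a non-trivial block system, then by induction $N$ fixes each block. By Lemma 2.1(a) and induction again, $N$ acts trivially on each block.

So let $H$ be primitive, and suppose $N\ne1$. Each member of $\mathcal B$ has a fixed point, and $H$ has no regular orbit on the power set. By Seress's classification [Se, Theorem 2], tabulated in [DHM], $H$ is almost simple or affine of degree $2,3,4,5,7,8,9,16$ or $32$.

In the diagonal case, $H$ is almost simple and $N$ is its socle. So $N\in\mathcal B$. But $N$ has no fixed point.

In the tame case, $H=U\rtimes H_0$ is affine and $N=U\rtimes N_0$. Since the members of $\mathcal B$ have fixed points, $N_0\ne1$. By Lemma 4.1(a), $|U|$ is not prime.

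Suppose $|U|=9$. Then $N_0$ is an irreducible 2-subgroup of $GL_2(3)$. By (T2), the non-trivial linear parts of members of $\mathcal B$ are reflections. The reflections in a Sylow 2-subgroup of $GL_2(3)$ generate the monomial group $D_8$, in a suitable basis. Consider the set $\{\pm(1,0),\pm(1,1)\}$. An affine map stabilising it fixes its barycentre $0$, and a monomial map stabilising it is $\pm1$. So no $H$-conjugate of a member of $\mathcal B$ with non-trivial linear part stabilises it. This is a contradiction.

Suppose $|U|=2^d$ with $d\le5$. Then $O_2(N_0)=1$. The odd part of $|GL_5(2)|$ is $3^2\cdot5\cdot7\cdot31$. By Lemma 4.1(b) and (c), $Q=O_3(N_0)$ has order 9 and is minimal normal in $N_0$. Since $C_U(Q)=0$, we have $d=4$ and $U=U_1\oplus U_2$, where the $U_i$ are irreducible $Q$-modules with different kernels. The group $H_0$ permutes $U_1$ and $U_2$. By minimality of $Q$, the linear part of some $t\in\mathcal B$ interchanges them. Then no $H$-conjugate of $t$ stabilises the set $U_1$, a contradiction. ∎

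## 5. Linear groups

**Proposition 5.1.** *Let $H\le GL(V)$ be irreducible over $\mathbb F_q$, where $q$ is an odd prime. Let $(N,\mathcal T)$ be tame, where $N\le H$ and $\mathcal T$ is $H$-invariant. Suppose that each $t\in\mathcal T$ fixes a vector in every $H$-orbit. Then $N$ is a 2-group, $t^2=1$ for all $t\in\mathcal T$, and every non-trivial irreducible $N$-submodule of $V$ satisfies* (T1)–(T3).

*Proof.* We use induction on $\dim V$. If $V=\bigoplus W_i$ is a proper system of imprimitivity, apply Lemma 4.2 to the supports of vectors. This shows that $N$ fixes each $W_i$. By Lemma 2.1(a), the hypotheses pass to the group induced on $W_i$ by its stabiliser, and the conclusions follow by induction.

So assume that $H$ is primitive. Then normal subgroups of $H$ act homogeneously. Abelian normal subgroups are cyclic and act semiregularly on $V\setminus\{0\}$.

**Step 1: a counting inequality.** Let $R\trianglelefteq H$ be extraspecial of order $r^{1+2m}$, of exponent $r$ if $r$ is odd, with $[Z(R),N]=1$. Let $K$ be the field generated by $Z(R)$ in $\operatorname{End}(V)$, and put $d=r^m$. Then $V$ is a sum of copies of an absolutely irreducible $KR$-submodule $X$ of dimension $d$.

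Let $t\in\mathcal T$ act non-trivially on $R/Z(R)$. Suppose that it induces an automorphism of $R$ of order $o$, and that its $H$-conjugates induce $\nu$ different automorphisms of $R$. We claim that
$$o\,\nu\ \ge\ |K|^{\lceil d(r-1)/(2r)\rceil}.\tag{5}$$

The algebra spanned by $R$ is isomorphic to $\operatorname{End}_K(X)$. A conjugate $t'$ of $t$ acts on it as conjugation by some $\tau\in GL_K(X)$. The action of $t'$ on $R$ determines $\tau$ up to a scalar. If $t'$ fixes $0\ne w\in X$, then it preserves the annihilator of $w$ in this algebra, so $w$ is an eigenvector of $\tau$. As $\tau^o$ is scalar, $X$ is covered by at most $o\nu$ eigenspaces.

Choose $x\in R$ with $[x,\tau]\in R\setminus Z(R)$. This commutator has a fixed space of dimension at most $d/r$. If $\tau$ has an eigenspace of codimension $c$, then $[x,\tau]$ has a fixed space of codimension at most $2c$. So $2c\ge d-d/r$, and (5) follows.

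In Steps 2–4 we suppose that $N$ has a Sylow $s$-subgroup $Q\ne1$ with $s$ odd, and derive a contradiction. Put $P=O_2(N)$. By Lemma 4.1(c), $PQ\trianglelefteq H$.

**Step 2: $[P,Q]\ne1$.** Otherwise $Q\trianglelefteq H$, and Lemma 4.1(d) gives a subgroup $R$ as in Step 1, with $r=s$ and $m\ge2$. Here $o=2$ and $|K|\ge7$. So (5) gives $2\nu\ge7^{\lceil d/3\rceil}$.

Automorphisms of $R$ that are trivial on $R/Z(R)$ are inner. Hence
$$\nu\le d^2\,|Sp_{2m}(r)|_2\le d^2\,\bigl(2(r^2-1)\bigr)^m\le d^5.$$
But $2d^5<7^{\lceil d/3\rceil}$ for $d=25$ and for all $d\ge27$. So $d=9$.

A Sylow 2-subgroup $Q_8\wr C_2$ of $Sp_4(3)$ has ten involutions other than $-1$, and $-1$ is excluded by (T2). Each of the ten has a 2-dimensional $(-1)$-eigenspace, so lifts to nine involutory automorphisms of $R$. Thus $2\nu\le180<7^3$, a contradiction.

**Step 3: an extraspecial 2-group.** The group $E=[P,Q]=O_2(O^2(PQ))$ is normal in $H$, and $E=[E,Q]$. Its characteristic abelian subgroups are cyclic 2-groups, so $Q$ centralises them. By [A, (24.7)], it follows that $E$ is special and $Z(E)=C_E(Q)$. So $E$ is extraspecial.

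Let $U=R/Z(E)$ be a minimal $H$-submodule of $E/Z(E)$. Since $Q$ acts non-trivially on $U$, the group $R$ is non-cyclic. It is therefore non-abelian, and so extraspecial. Write $\dim U=2m$. The squaring map is an $H$-invariant non-degenerate quadratic form on $U$.

Use bars for images in $GL(U)$. By irreducibility $O_2(\bar N)=1$, so $1\ne\bar Q\trianglelefteq\bar H$.

Take $t\in\mathcal T$ with $\bar t\ne1$. Its square is inner on $R$, so $o\le4$. Also $\nu\le|\operatorname{Aut}(R)|<2^{2m^2+3m}$. By (5),
$$2^{2m^2+3m+2}>3^{2^{m-2}}>2^{3\cdot2^{m-3}}.$$
This fails for $m\ge9$. Hence $\dim U\le16$.

**Step 4: the contradiction.** Choose an orthogonal decomposition $U=U_1\perp\dots\perp U_k$ whose summands are permuted by $H$, with $k\ge1$ maximal. The group $H_i$ induced on $U_i$ by its stabiliser is irreducible.

Every abelian normal $s$-subgroup of $H_i$ is cyclic. Otherwise $H_i$ has a non-cyclic elementary abelian normal $s$-subgroup. The fixed spaces of its subgroups of index $s$ then give a proper orthogonal decomposition of $U_i$, contrary to the maximality of $k$.

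*Claim: if $k\ge3$, then $N$ fixes every $U_i$.* Suppose not. By Lemma 4.2 there are $t\in\mathcal T$ and $\Delta\subseteq\{1,\dots,k\}$ such that no $H$-conjugate of $t$ stabilises $\Delta$. Passing to the complement if necessary, assume $|\Delta|\ge2$.

Let $R_i$ be the preimage of $U_i$. Then $R=R_1\circ\dots\circ R_k$, and the module $X$ of Step 1 is $X_1\otimes\dots\otimes X_k$, with factors of equal dimension $d_0\ge2$. Choose independent vectors $e_i,f_i\in X_i$ and put
$$w=\Bigl(\bigotimes_{i\in\Delta}e_i+\bigotimes_{i\in\Delta}f_i\Bigr)\otimes\bigotimes_{i\notin\Delta}e_i .$$
The $R_i$-module generated by $w$ has dimension $2d_0$ if $i\in\Delta$, and $d_0$ otherwise. So $C_H(w)$ stabilises $\Delta$. But $C_H(w)$ contains a conjugate of $t$. This proves the claim.

As $|Q|$ is odd, $Q$ now fixes each $U_i$ for every value of $k$. It induces on $U_i$ a non-trivial normal subgroup $Q_i$ of $H_i$, whose characteristic abelian subgroups are cyclic.

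If $N$ fixes each $U_i$, apply Lemma 4.1(d) to the group that $N$ induces on $U_1$. If $\bar Q$ is faithful on $U_1$, apply it to $\bar N$. In either case an extraspecial group of order at least $s^5$ acts faithfully on $U_1$. Over $\mathbb F_2$ this requires $\dim U_1\ge2s^2\ge18$, contrary to Step 3.

So $k=2$, the group $N$ interchanges $U_1$ and $U_2$, and $\bar Q$ is faithful on neither. Each $Z(Q_i)$ is cyclic, so
$$Y:=\Omega_1(Z(\bar Q))=Y_1\times Y_2,$$
where $|Y_i|=s$ and $Y_i$ acts non-trivially only on $U_i$. As $\bar N$ interchanges $Y_1$ and $Y_2$, Lemma 4.1(a) shows that $Y$ is a chief factor of $\bar N$. By (T3), some $t\in\mathcal T$ centralises $Y_2$ but not $Y$, and so inverts $Y_1$. Every $H$-conjugate of $t$ therefore centralises one $Y_i$ and inverts the other.

Take $h\in\bar H$ with $U_1h=U_2$, and $1\ne y\in Y_1$. The subspace
$$\Lambda=\{u+uh:u\in U_1\}$$
is maximal totally singular and is invariant under $z=yy^h$. Its preimage in $R$ is elementary abelian, so it has a common eigenvector $w\in V$. Since $-1\notin C_R(w)$, the image of $C_R(w)$ in $U$ is totally singular. This image contains $\Lambda$, so it equals $\Lambda$.

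Some conjugate $t'$ of $t$ fixes $w$, and hence stabilises $\Lambda$. Thus $\Lambda$ is invariant under $y'=[z,\bar t']$, which is a non-trivial element of some $Y_i$. Then $[\Lambda,y']\le\Lambda\cap U_i=0$. This is impossible, because $\Lambda$ projects onto $U_i$.

Hence $N$ is a 2-group.

**Step 5: the remaining conclusions.** This step is a count of the kind used in [INW] and [W]. Let $1\ne t\in\mathcal T$. By Hall's theorem $\Phi(N)$ is cyclic, so it is semiregular on $V\setminus\{0\}$. As $t$ fixes a non-zero vector, $t^2=1$.

The $N$-module $V$ is homogeneous. So $t$ acts neither as $1$ nor as $-1$ on any irreducible submodule. This gives (T2) and (T3). It remains to show that $q\in\mathcal E$.

Put $C=C_N(\Phi(N))$ and $Z=Z(C)$. By Hall's theorem, $|N:C|\le2$, the group $Z$ is cyclic, and $C=C_N(Z)$. Also $C$ is a central product of $Z$ with a trivial or extraspecial group. Write $|C:Z|=4^m$, and let $K$ be the field generated by $Z$. Then $\dim_KV\ge2^m$.

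If $t\in C$, then $t\notin Z$ and $t$ is conjugate to $-t$. If $t\notin C$, then $t$ induces the automorphism of order 2 on $K$. In both cases $|C_V(t)|=|V|^{1/2}$. The fixed spaces of the $H$-conjugates of $t$ cover $V$, so there are at least $|V|^{1/2}+1$ conjugates.

Suppose $t\in C$. Then $m\ge1$, and each coset of $Z$ in $C$ contains at most two involutions. So $q^{2^{m-1}}+1\le2(4^m-1)$, which forces $q\le5$.

Suppose $t\notin C$, and write $|K|=\kappa^2$. Each coset of $Z$ in $N\setminus C$ contains at most $(\kappa+1)_2$ involutions. So $\kappa^{2^m}+1\le4^m(\kappa+1)_2$. If $m\ge1$, this forces $\kappa=3$. If $m=0$, then $\kappa+1$ is a power of 2, so $q$ is a Mersenne prime. ∎

## 6. Proofs of Theorems 1–3

### Proof of Theorem 1

We prove the following by induction on $|G|$.

> If $a$ is a 2-element and $\langle a\rangle$ satisfies $(*)$, then $(\langle a^G\rangle,a^G)$ is tame.

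This suffices. Every cyclic subgroup of $A$ satisfies $(*)$, and $\Phi(A)$ is generated by squares. By Lemma 4.1(b) and (c), each $\langle a^G\rangle$ with $a\in A$ has the structure stated in the theorem. That structure is preserved by products of normal subgroups.

Put $N=\langle a^G\rangle$, and assume $N\ne1$. Let $M\le N$ be a minimal normal subgroup of $G$. By induction the pair is tame modulo $M$. If $M$ is a 2-group, we are done.

*Suppose that $M$ is abelian of odd order.* Each $v\in M$ subnormalises $\langle a'\rangle$ for some $a'\in a^G$. Then $[a',v]$ is a 2-element of $M$, so it is trivial. Thus Proposition 5.1 applies to $G/C_G(M)$ acting on $M$. It gives (T1)–(T3) for the non-central chief factors of $N$ inside $M$.

It also shows that $J=\langle(a^2)^G\rangle$ centralises $M$. Since $JM/M$ is a 2-group, $JM$ is nilpotent. So $a^2\in O_2(N)$, and the pair is tame.

*Suppose that $M=S_1\times\dots\times S_n$ with the $S_i$ non-abelian simple.* Given $\Delta\subseteq\{1,\dots,n\}$, choose $m\in M$ of odd order with support $\Delta$. For some $a'\in a^G$, the commutator $[a',m]$ is a 2-element. If $\Delta^{a'}\ne\Delta$, this commutator has a non-trivial coordinate of odd order. So $a'$ stabilises $\Delta$. By Lemma 4.2, $N$ normalises every $S_i$.

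As $M\le N$, we may assume that $a$ acts non-trivially on $S=S_1$. Put $L=N_G(S)/C_G(S)$, and let $t$ be the involution in the image of $\langle a\rangle$. By Lemma 2.1(b), every element of $S$ subnormalises an $L$-conjugate of $\langle t\rangle$.

By Proposition 3.1(b), $S=P\Omega_8^+(q)$, the group $L$ maps onto $S_3$, and $t$ maps to a transposition. Then $N/M$ maps onto $S_3$. This contradicts Lemma 4.1(a). ∎

The proof uses $(*)$ only for classes of elements of odd order.

### Proof of Theorem 2

We prove the following by induction on $|G|$.

> $A$ centralises every abelian chief factor of $G$. It normalises each simple factor $S$ of every non-abelian chief factor, and induces $1$ or $\operatorname{Inn}(S)$ on it.

This implies the theorem, because $A$ is perfect and $F^*(G)$ is the set of elements inducing inner automorphisms on all chief factors [HB, X.13].

Let $M$ be a minimal normal subgroup of $G$, and put $N=\langle A^G\rangle$. By induction only the factor $M$ needs attention. Also, $NM/M$ and the images of the conjugates of $A$ form a diagonal pair.

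Suppose that $m\in M$ subnormalises a conjugate $B$ of $A$, and that $A\not\le M$. Then $B$ is a component of $\langle B,m\rangle$ outside $M$, so it centralises $m$. Thus
$$\text{if $A\not\le M$, every element of $M$ is centralised by a conjugate of $A$.}\tag{6}$$

*Suppose that $M$ is abelian.* Write $M=\bigoplus_jU_j$ with each $U_j$ an irreducible $N$-module. Over the field $\operatorname{End}_N(U_j)$, the module $U_j$ is a tensor product of absolutely irreducible modules for the components $E_i$ of $NM/M$. Choose a non-zero pure tensor $v_j\in U_j$.

By (6), some conjugate $B$ of $A$ fixes $\sum v_j$, and so fixes every $v_j$. Suppose $B$ projects onto $E_i/Z(E_i)$. Then $E_i$ stabilises a line in its tensor factor of each $U_j$. These factors are therefore trivial, and $E_i$ centralises $M$. The perfect group $BM/M$ lies in the product of these $E_i$. So $B$, and hence $A$, centralises $M$.

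*Suppose that $M$ is non-abelian.* Then $A$ normalises each simple factor $S$ of $M$. This is clear if $A\le M$. Otherwise it follows from (6) and Lemma 4.2, applied to the supports of elements of $M$.

Since $\operatorname{Out}(S)$ is soluble, the image of $A$ in $\operatorname{Aut}(S)$ lies in $S$. By Lemma 2.1(b) and Proposition 3.1(c), this image is $1$ or $S$. ∎

### Proof of Theorem 3

The subgroups $O_p(A)$ and the components of $A$ satisfy $(*)$. So part 1 follows from Theorems FM, 1 and 2.

For parts 2 and 3 we use induction on $|A|$. Let $B$ be a minimal subnormal subgroup of $A\ne1$. It is simple and satisfies $(*)$. Put $J=\langle B^G\rangle$.

- If $|B|=p$ is an odd prime, then $J$ is a $p$-group by Theorem FM.
- If $|B|=2$, then $J$ is a soluble $(\{2\}\cup\mathcal E)$-group by Theorem 1.
- If $B$ is non-abelian, then by Theorem 2 the group $J$ is a central product of perfect central extensions of $B$. In particular $|J|$ and $|B|$ have the same prime divisors.

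Now apply induction to $AJ/J\le G/J$. ∎

## 7. Proof of Theorem 4

**Part 1.** The case $r=3$ of this construction starts from the example in [FM]. Let $V=\mathbb F_r^2$.

- If $r$ is a Mersenne prime, let $H=\Gamma L_1(r^2)$, which is nilpotent, and let $t$ be the Frobenius map.
- If $r=5$, let $H=N_{GL_2(5)}(Q_8)$, of order 96, and let $t$ be a reflection in $O_2(H)=C_4\circ Q_8$.

In both cases $H$ is an $r'$-group that is transitive on $V\setminus\{0\}$, and $t\in O_2(H)$ fixes a non-zero vector. Put $G_0=V\rtimes H$.

Every element of $G_0$ is conjugate to one of the form $vh$ with $v\in V$ and $h\in C_H(v)$. Choose $t'\in t^H$ fixing $v$. Then $t'\in O_2(\langle v\rangle\times C_H(v))$, so $vh$ subnormalises $\langle t'\rangle$. Thus $\langle t\rangle$ satisfies $(*)$ in $G_0$. Its normal closure $N_0$ contains $V$ and is not nilpotent.

Let $W=\mathbb F_2G_0$ and $G=W\rtimes G_0$. Preimages in $G$ of 2-subgroups of $G_0$ are 2-groups, so $\langle t\rangle$ satisfies $(*)$ in $G$. Since $F(G)=W$, its normal closure $N$ has $N/F(N)\cong N_0$. So $N$ has Fitting height 3, and $r$ divides $|N|$.

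**Part 2.** This follows from part 1 and Theorem 3(3).

**Part 3.** Theorem FM excludes nilpotent groups of odd order.

Let $X$ be nilpotent of even order. With $G_0$ and $t$ as above, choose an epimorphism $\varphi\colon X\to\langle t\rangle$, and put
$$A=\{(\varphi(x),x):x\in X\}\le G_0\times X.$$
If $g\in G_0$ subnormalises $\langle t\rangle$, then $A$ lies in the nilpotent group $O_2(\langle t,g\rangle)\times X$, which every $(g,x)$ normalises. So $A$ satisfies $(*)$. It is not subnormal, because its image $\langle t\rangle$ in $G_0$ is not.

Now let $X$ be non-nilpotent. We first construct a permutation group $K$ of odd order, using Dickson's near-field construction. Choose an odd prime $\ell$ larger than the number of conjugacy classes of $X$. Choose a prime $p$ with $p\equiv1\pmod\ell$ and $p\equiv3\pmod4$. Let $\Omega=\mathbb F_{p^\ell}$, and let $\omega$ generate its group of non-zero squares. Put
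$$K=\{x\mapsto\omega^jx^{p^j}+b\ :\ j\ge0,\ b\in\Omega\}.$$

Since $p\equiv1\pmod\ell$, this is a group, of odd order $p^\ell(p^\ell-1)/2$. Since $-1$ is a non-square, $K$ is regular on the 2-subsets of $\Omega$. In particular, $K$ is a Frobenius group.

Non-trivial translations have order $p$. The map $x\mapsto\omega^jx^{p^j}$ has order at most $(p^\ell-1)/(2\ell)$ if $\ell\mid j$. Otherwise its $\ell$-th power is multiplication by an element of $\mathbb F_p$, so its order is at most $\ell(p-1)$. It follows that every $k\in K$ has at least $\ell$ cycles of length $|k|$ on $\Omega$.

Put $G=X\wr_\Omega K$. For distinct $\alpha,\beta\in\Omega$ and $u\in X$, let $A(\alpha,\beta,u)\cong X$ consist of the base group elements with entries $x$ at $\alpha$, $x^u$ at $\beta$, and $1$ elsewhere, as $x$ runs over $X$. These subgroups are all conjugate in $G$, because $K$ is transitive on 2-subsets.

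They are not subnormal. Indeed, if the diagonal subgroup were subnormal of defect $c$ in $X\times X$, it would contain $\gamma_{c+1}(X)\times1$, and $X$ would be nilpotent.

Let $g\in G$ have image $k\in K$ of order $n$, so that $g^n$ lies in the base group. By the choice of $\ell$, there are points $\alpha,\beta$ in different $k$-cycles of length $n$ at which $g^n$ has conjugate entries, say $y$ and $y^u$. Then $g^n$ normalises $A=A(\alpha,\beta,u)$.

The subgroups $A,A^g,\dots,A^{g^{n-1}}$ have disjoint supports. Hence
$$A\ \trianglelefteq\ A\times A^g\times\dots\times A^{g^{n-1}}\ \trianglelefteq\ \langle A,g\rangle .$$
So $A$ satisfies $(*)$. If $|X|$ is odd, then so is $|G|$. ∎
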